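# The tournaments with the most Hamilton paths and cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Wormald's conjecture that, for all large odd $n$, the carousel has the largest number of Hamilton cycles, and of Hamilton paths, among tournaments on $n$ vertices. It is the only maximizer. For even $n$ outside a set of density zero we also find the unique maximizer. It is built from a carousel and the Thue–Morse sequence.

## 1. Introduction

Let $\mathsf P(T)$ and $\mathsf C(T)$ count the directed Hamilton paths and cycles of a tournament $T$. Let $\mathsf P(n)$ and $\mathsf C(n)$ be their maxima over tournaments of order $n$. For odd $n$, the *carousel* $R_n$ has vertex set $\mathbb Z/n$ and arcs $i\to i+1,\dots,i+(n-1)/2$.

**Previous results.** Szele [13] proved $\mathsf P(n)\ge n!/2^{n-1}$ in 1943. Alon [2] showed that this is sharp up to a factor $O(n^{3/2})$ and proposed the carousel as a candidate maximizer. Friedgut and Kahn [7] improved the upper bound. Adler, Alon and Ross [1] and Wormald [14] improved the lower bound. Wormald [14, Conjecture 3] conjectured that $\mathsf C(n)=\mathsf C(R_n)$ for all large odd $n$, and likewise for paths.

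The best known result is due to Divoux and Wang [5], who used work of Fang and Huang [6]:
$$\mathsf C(n)\sim\frac{\cosh1}{\cos1}\,\frac{(n-1)!}{2^n},\qquad \mathsf P(n)\sim\frac{\cosh1}{\cos1}\,\frac{n!}{2^{n-1}}.$$
They leave open Wormald's exact conjecture and the determination of the maximizers. They also note that $R_7$ is not a maximizer, so $n$ must be large.

**New results.** Call a tournament *balanced* if in-degree and out-degree differ by at most one at every vertex. A *diamond* is a cyclic triangle together with a vertex that dominates it or is dominated by it.

Define the *double* $\mu(T)$ on $V(T)\times\{+,-\}$ as follows. Put $(p,+)\to(p,-)$ for every $p$. For each arc $p\to q$ of $T$ and each sign $\sigma$, put $(p,\sigma)\to(q,\sigma)$ and $(q,-\sigma)\to(p,\sigma)$. Set
$$X_n=R_n\quad(n\text{ odd}),\qquad X_{2n}=\mu(X_n).$$

**Theorem 1.** *There are constants $n_0$ and $c_0>0$ with the following property. Let $n\ge n_0$, and let $T$ maximize $\mathsf P$ or $\mathsf C$ among tournaments of order $n$.*

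*(a) $T$ is balanced and has no diamond. If $n$ is odd, then $T\cong R_n$.*

*(b) Let $2^k$ be the largest power of $2$ dividing $n$. If $k\le c_0\log n/\log\log n$, then $T\cong X_n$.*

Part (a) proves Wormald's conjecture for both cycles and paths, with uniqueness. Part (b) covers all $n$ outside a set of density zero. For the remaining $n$ we do not identify the maximizer.

Explicitly, $X_n$ has vertices $0,\dots,n-1$. Give the vertex $2^kp+r$, where $0\le r<2^k$, the sign $(-1)^{p+\text{(binary digit sum of }r)}$. For $i<j$, we have $i\to j$ exactly when the signs agree.

**Method.** We start from the decomposition that Lin, Wang and Zhao [11] found for ballot permutations. They cut a linear order into blocks and rearrange the blocks into odd cycles of two kinds, preserving all adjacencies inside the blocks. Such a rearrangement also preserves arc weights. We use a weighted version (Lemma 6) to truncate a cluster expansion for the number of Hamilton paths or cycles, with relative error $e^{-\sqrt n}$. We then show that each diamond and each imbalance lowers the main terms of the expansion by more than the other terms can compensate.

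## 2. Diamonds, scores and doubling

Throughout, $n$ is large, and $c,C$ and all implied constants are positive and absolute. We write $J=\mathbf 1\mathbf 1^{\mathsf T}$, and $\|\cdot\|$ is the Euclidean or operator norm. The principal submatrix of $M$ on a set $U$ is $M_U$.

The *Seidel matrix* $S$ of $T$ is the skew-symmetric matrix with $S_{ij}=1$ when $i\to j$. Put
$$K=S/n,\qquad s=S\mathbf 1,\qquad a=K\mathbf 1.$$
The nonzero singular values of $K$ come in equal pairs and $\|K\|_F\le1$, so $\|K\|\le1/\sqrt2$.

Let $D$ be the number of diamonds. Let $\chi=1$ for even $n$ and $\chi=0$ for odd $n$. Define
$$\alpha=\|a\|,\qquad \beta=\alpha^2-\chi/n,\qquad \kappa=\|Ka\|^2,\qquad \delta=D/n^4 .$$
By parity, the numbers $a_i^2-\chi/n^2$ are nonnegative, and their sum is $\beta$. Thus $\beta=0$ if $T$ is balanced, and $\beta\ge n^{-2}$ otherwise.

*Switching* replaces $S_{ij}$ by $\epsilon_i\epsilon_jS_{ij}$, where $\epsilon_i=\pm1$. For a 4-set $Q$, $\det S_Q$ is $9$ if $Q$ is a diamond and $1$ otherwise (see [3]). So switching preserves diamonds.

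**Lemma 2.**

*(i) $T$ is diamond-free if and only if, after relabelling, $S_{ij}=\epsilon_i\epsilon_j\operatorname{sgn}(j-i)$ for some signs $\epsilon_i$.*

*(ii) $\mu(T)$ is balanced. It is diamond-free if and only if $T$ is.*

*(iii) A balanced diamond-free tournament is isomorphic to $R_n$ if $n$ is odd, and to a double if $n$ is even.*

*Proof.* (i) Switch so that some vertex is a source. If there is no diamond, the other vertices span no cyclic triangle, so the result is transitive. The converse is clear.

(ii) The Seidel matrix of $\mu(T)$ has entries
$$S^\mu_{(p,\sigma),(q,\tau)}=\sigma\tau S_{pq}+1_{p=q}\,(\sigma-\tau)/2. \tag{1}$$
Its row sums are $\pm1$, and $\mu(T)$ contains $T$. If $T$ has signs $\epsilon_1,\epsilon_2,\dots$ as in (i), then $\mu(T)$ has signs $-\epsilon_1,\epsilon_1,-\epsilon_2,\epsilon_2,\dots$.

(iii) Put $\eta_i=\sum_{j>i}\epsilon_j-\sum_{j\le i}\epsilon_j$. Then $\eta_{i-1}=\epsilon_i(s_i+1)$ and $\eta_i=\epsilon_i(s_i-1)$.

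If $n$ is odd, then $s=0$, so the signs alternate and the tournament is unique. The carousel is balanced and diamond-free, so it is this tournament.

If $n$ is even, exactly one of $\eta_{i-1},\eta_i$ vanishes for each $i$. Moving the first vertex to the end and changing its sign represents the same tournament and replaces $\eta_0$ by $\eta_1$. So we may assume $\eta_0=\eta_2=\dots=0$. Then $\epsilon_{2p-1}=-\epsilon_{2p}$ for all $p$, which describes a double. ∎

In particular, $X_n$ is balanced and diamond-free. We use the subscript $0$ for its matrices and parameters. Define
$$G_T(x)=\mathbf 1^{\mathsf T}(I-\mathrm ixS)^{-1}\mathbf 1=\sum_{r\ge0}\|S^r\mathbf 1\|^2x^{2r}.$$

**Lemma 3.** *If $T$ has order $m$, then*
$$G_{\mu(T)}(x)=2m+\frac{2x^2}{1-x^2}\,G_T\Big(\frac{2x}{1-x^2}\Big). \tag{2}$$
*We have $\kappa_0\le5n^{-3}$, and $\kappa\ge\kappa_0$ for every balanced $T$ of order $n$. For any $T$ of order $n$ and $0.9\le z\le1.1$,*
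$$G_T(z/n)-G_{X_n}(z/n)\ge\begin{cases}c(\beta+\kappa+n^{-2})&\text{if }\beta>0,\\ c(\kappa-\kappa_0)-O(n^{-5})&\text{if }\beta=0.\end{cases}\tag{3}$$

*Proof.* In the basis $(e_{p,+}\pm e_{p,-})/\sqrt2$, the matrix $S^\mu$ is $\begin{pmatrix}0&-I\\ I&2S\end{pmatrix}$ and the all-ones vector is $\sqrt2(\mathbf 1,0)$. The upper left block of $(I-\mathrm ixS^\mu)^{-1}$ is $I+x^2((1-x^2)I-2\mathrm ixS)^{-1}$. This gives (2).

By (2), $\|S_0s_0\|^2$ equals $0$, $n$ or $5n$ according as $n$ is odd, $n\equiv2\pmod4$ or $4\mid n$. Also by (2), $\|S_0^2s_0\|^2=O(n)$. Hence the left side of (3) is at least $z^2\beta+z^4(\kappa-\kappa_0)-O(n^{-5})$.

It remains to show that $\kappa\ge\kappa_0$ when $n$ is even and $s\in\{\pm1\}^n$. Since $\mathbf 1^{\mathsf T}Ss=-n$, we have $\|Ss\|^2=n+\|Ss+\mathbf 1\|^2$. Moreover
$$(Ss+\mathbf 1)_i=2s_i\sum_{j:\,s_j=s_i}S_{ij}.$$
This sum has $n/2-1$ nonzero terms, so it is odd when $4\mid n$. In that case $\|Ss\|^2\ge5n$. ∎

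## 3. Two trace inequalities

The first is due to Fang and Huang [6], who state it for even $r$. Their majorization argument works for all $r$, and we include it.

**Lemma 4.** *For every tournament and every $r\ge1$, $\operatorname{tr}(S^{\mathsf T}S)^r\le\operatorname{tr}(S_0^{\mathsf T}S_0)^r$.*

*Proof.* Let $g_1^*\ge\dots\ge g_n^*$ be the absolute values of the entries of $g$, with $g^*_{n+1}=0$. Put $N_p(g)=g_1^*+\dots+g_p^*$. If $f,g\in\{0,\pm1\}^n$ have supports of sizes $p,q$ meeting in $t$ points, then
$$f^{\mathsf T}Sg\le\sum_{i<j}|f_ig_j-f_jg_i|\le pq-\lceil t^2/2\rceil\le w(p,q):=pq-\lceil(p+q-n)_+^2/2\rceil.$$
Decomposing a general $g$ by level sets gives
$$N_p(Sg)\le\sum_q(g_q^*-g_{q+1}^*)\,w(p,q). \tag{4}$$
The increments of $w(p,\cdot)$ are nonnegative and nonincreasing. So the right side is a nonnegative combination of the $N_q(g)$.

Let $\Theta_{ij}=\operatorname{sgn}(j-i)$. For $q\equiv n\pmod 2$, let $u_q$ be the indicator of the middle $q$ positions. For even $q$, let $v_q$ be $1$ on the first $q/2$ positions, $-1$ on the last $q/2$, and $0$ elsewhere. Then
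$$\Theta u_q=(q,\dots,q,\,q-1,q-3,\dots,1-q,\,-q,\dots,-q),$$
$$-\Theta v_q=(1,3,\dots,q-1,\,q,\dots,q,\,q-1,\dots,3,1).$$
Both vectors have $N_p=w(p,q)$. Up to sign, $\Theta$ maps the cones spanned by the $u_q$ and by the $v_q$ into each other, and $N_p$ is additive on each cone. So (4) is an equality on these cones when $S=\Theta$. Since $\mathbf 1=u_n$, induction gives $N_p(S^r\mathbf 1)\le N_p(\Theta^r\mathbf 1)$ for all $p,r$. Therefore $\|S^r\mathbf 1\|\le\|\Theta^r\mathbf 1\|$.

Now fix a vertex $v$, switch so that it is a source, and delete it to get $T_v$. A Schur complement gives
$$\sum_r\big((S^{\mathsf T}S)^r\big)_{vv}\,x^{2r}=\big(1-x^2G_{T_v}(x)\big)^{-1}.$$
Every coefficient is largest when $T_v$ is transitive, as it is for $T=X_n$. Sum over $v$. ∎

We also need a loss that is linear in the number of diamonds.

**Lemma 5.** *If $D>0$ then $D\ge n-3$. Moreover,*
$$\operatorname{tr}(S_0^{\mathsf T}S_0)^3-\operatorname{tr}(S^{\mathsf T}S)^3\ge n^2D/2.$$

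*Proof.* Take one eigenvalue of $S^{\mathsf T}S$ from each equal pair. Their elementary symmetric functions are $e_r=\sum_{|U|=2r}\det S_U$. Thus $e_1=\binom n2$, $e_2=\binom n4+8D$, and $\operatorname{tr}(S^{\mathsf T}S)^3=2(e_1^3-3e_1e_2+3e_3)$. Diamond-free sets of even size have determinant $1$. So the difference in the lemma is at least
$$6\sum_{|U|=6}\varphi(U),\qquad \varphi(U)=8d(U)+1-\det S_U,$$
where $d(U)$ counts the diamonds in $U$.

Let $Q$ be a diamond, so that $S_Q^{\mathsf T}S_Q=3I$. For $y\notin Q$ put $u_y=(S_{iy})_{i\in Q}$, and call $\pm u_y$ the *type* of $y$. There are eight types. The vector $S_Qu_y$ has odd entries and squared norm $12$. So one entry, say at $i$, is $\pm3$, and the others are $\pm1$. After possibly switching $y$, the vertices $y$ and $i$ have the same arcs to $Q-i$. Hence $Q-i+y$ is a diamond. This proves the first claim, and shows that $d(U)>0$ implies $d(U)\ge3$.

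For $U=Q\cup\{x,y\}$, a Schur complement gives
$$\det S_U=(3S_{xy}-u_x^{\mathsf T}S_Qu_y)^2\in\{1,9,25,49,81\}.$$
Suppose $\det S_U\ge49$. Expanding the Pfaffian along any vertex $v$ shows that $U-v$ contains a diamond, hence at least two. So $d(U)\ge6$. It follows that $\varphi(U)\ge0$ unless $\det S_U=81$, in which case $\varphi(U)\ge-32$.

Let $n_\tau(Q)$ count the vertices of type $\tau$, and put
$$\Sigma=\tfrac12\sum_Q\sum_\tau n_\tau(Q)^2\ge D(n-4)^2/16.$$
Determinant $81$ requires $u_x=\pm\operatorname{sgn}(S_Qu_y)$ and $u_y=\pm\operatorname{sgn}(S_Qu_x)$. So the types of $x$ and $y$ are distinct and determine each other. By the AM–GM inequality and $d(U)\ge 6$, at most $\Sigma/6$ sets have determinant $81$.

On the other hand, there are $\Sigma-D(n-4)/2$ choices of $Q$ and a pair $\{x,y\}$ of equal type. For each, $\det S_U=9$, so $\varphi(U)\ge16$. After switching, $U$ is a diamond with one vertex replaced by a transitive triple. It has exactly three diamonds, one through each vertex of the triple. For the diamond through the middle vertex, the two remaining vertices have different types. So $U$ arises from at most two choices.

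Altogether $\sum_U\varphi(U)\ge8\Sigma-4Dn-\frac{16}3\Sigma\ge(\frac16-o(1))n^2D$. ∎

## 4. Odd cycles and the expansion

For a square matrix $W$, let $\operatorname{hp}(W)$ and $\operatorname{hc}(W)$ be the total weights of the directed Hamilton paths and cycles on its index set. The weight $W(P)$ of a set $P$ of arcs is the product of the corresponding entries. Then
$$\operatorname{hp}(J+S)=2^{n-1}\mathsf P(T),\qquad \operatorname{hc}(J+S)=2^n\mathsf C(T).$$

Identities of the following kind go back to Goulden and Jackson [8]. For tournaments see Grinberg and Stanley [9]. Our proof uses the odd cycles of blocks of [11].

**Lemma 6.** *For an $r\times r$ matrix $W$, $r\ge1$, and vectors $x,y$,*
$$\sum_{\pi\in\mathfrak S_r}x_{\pi_1}W_{\pi_1\pi_2}\cdots W_{\pi_{r-1}\pi_r}y_{\pi_r}=\sum_{U\subseteq[r]}\det(yx^{\mathsf T}-W)_U\,\operatorname{per}W_{U^c}.$$

*Proof.* Write $W=E+B$ with $E=yx^{\mathsf T}/2$. The right side is a sum over permutations in which each cycle $\gamma$ contributes the factor
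$$(E+B)(\gamma)+(-1)^{|\gamma|-1}(E-B)(\gamma).$$
Expand this factor. A term with $k$ arcs from $E$ has coefficient $2$ if $k$ is odd, and $0$ otherwise.

On both sides, cut at the $E$-arcs. This partitions $[r]$ into directed paths of $B$-arcs, which we call blocks. Fix a partition into $m$ blocks. Every term producing it has the same factor $\prod_{\text{blocks}}x_{\text{first}}B(\text{block})\,y_{\text{last}}$.

On the left the blocks are arranged in a line, giving the coefficient $m!\,2^{1-m}$. On the right they are arranged in odd cycles, each of weight $2$. These arrangements have exponential generating function $\exp(2\sum_{k\text{ odd}}t^k/k)=(1+t)/(1-t)$. So the coefficient on the right is $2^{-m}\cdot2\,m!$, the same number. ∎

In the rest of this section $K$ need not be skew-symmetric. Call a real $n\times n$ matrix $K$ *admissible* if
$$|K_{ij}|\le40/n,\qquad\|K\|\le3/4,\qquad\lambda:=\max(\|K\mathbf 1\|_\infty,\|K^{\mathsf T}\mathbf 1\|_\infty)\le n^{-2/5}.$$

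**Lemma 7.** *Let $K$ be admissible, $z\in\mathbb C$, $|z|\le5/4$ and $W=J+znK$. Then $|\operatorname{hp}(W)|$ and $|\operatorname{hc}(W)|$ are at most $n!\,e^{O(n^{3/5})}$.*

*Proof.* Let $M=V_1\operatorname{diag}(\sigma)V_2^*$ be a singular value decomposition of an $r\times r$ principal submatrix of $W$. As in [10] and [5], take a standard complex Gaussian vector $\xi$ and put $Y^{(j)}=V_j\operatorname{diag}(\sqrt\sigma)\xi$. Wick's formula gives $\operatorname{per}M=\mathbb E\prod_iY^{(1)}_i\overline{Y^{(2)}_i}$. By the AM–GM inequality,
$$|\operatorname{per}M|\le r^{-r}\,\mathbb E\Big(\sum_i\sigma_i|\xi_i|^2\Big)^r=\frac{r!}{r^r}\,[t^r]\prod_i(1-\sigma_it)^{-1}.$$

Splitting off the direction $\mathbf 1$ shows that $\sigma_1\le\|W\|\le n(1+O(\lambda))$. Since $J$ has rank one, $\sigma_2\le15n/16$. Also $\sum\sigma_i\le\sqrt n\|M\|_F=O(n^{3/2})$. Bounding the coefficient by evaluation at $1/t=n(1+Cn^{-2/5})$ gives
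$$|\operatorname{per}M|\le(n/e)^re^{O(n^{3/5})}.$$

For $\operatorname{hp}$, apply Lemma 6 with $x=y=\mathbf 1$. For $\operatorname{hc}$, delete one index and let $x,y$ be its row and column. By Hadamard's inequality, the determinants with $|U|=u$ have modulus at most $(C\sqrt u)^u$. Finally,
$$\sum_u\binom nu(C\sqrt u)^u(n/e)^{n-u}=O\big((n/e)^n\big).\qquad∎$$

### Diagrams

Let $Z(z)=\sum_kZ_kz^k=\sum_Pz^{|P|}K(P)$, where $P$ runs over the arc sets of vertex-disjoint unions of directed paths in $[n]$. For $k<n$,
$$[z^k]\operatorname{hp}(J+znK)=(n-k)!\,n^kZ_k,\qquad[z^k]\operatorname{hc}(J+znK)=(n-1-k)!\,n^kZ_k.\tag{5}$$
We expand $\log Z$ over partitions, in the spirit of McCullagh's treatment of permanents [12]. For a directed multigraph $F$ put
$$h(F,K)=\sum_{f:V(F)\to[n]}\ \prod_{uv\in E(F)}K_{f(u)f(v)}.$$

Consider all $P\subseteq[n]^2$ with in- and out-degrees at most one. Colour some cycles of $P$ red, each with sign $-1$, and colour the other arcs black. The signed sum of $z^{|P|}K(P)$ is $Z$, because each $P$ containing a cycle cancels.

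A *frame* is a disjoint union of red directed cycles and single black arcs, with the arcs labelled $1,\dots,e$. Its vertices are black tails, black heads and red vertices. Call a map from these vertices to $[n]$ *legal* if every nonempty fibre is a single vertex, or one black tail and one black head. Frames with legal maps list each coloured $P$ with $e$ arcs exactly $e!$ times.

Define numbers $k_{pqr}$ by
$$\sum k_{pqr}\frac{x^py^qu^r}{p!\,q!\,r!}=\log\big((1+x)(1+y)+u\big).$$
By the exponential formula, the indicator that a fibre is allowed equals the sum of $\prod k_{pqr}$ over its partitions. Here $p,q,r$ count the tails, heads and red vertices in a part.

A *diagram* $F$ is a frame with a partition of its vertices. We view it as the multigraph obtained by merging each part, and give it the weight
$$w(F)=\frac{(-1)^{\#\text{red cycles}}}{e!}\prod_{\text{parts}}k_{pqr}.$$
Thus $Z=\sum_Fw(F)z^{e}h(F,K)$ as a formal series. By the exponential formula again, $\log Z$ is the same sum over connected diagrams.

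For vertices of degree at most two, $k_{100}=k_{010}=k_{001}=1$, $k_{200}=k_{020}=-1$ and $k_{110}=0$. So the contributing connected diagrams of maximum degree at most two are red directed cycles, black alternating cycles and black alternating paths. The cycles contribute
$$\Phi_K(z)=\sum_{r\ge1}\Big(\frac{z^{2r}}{2r}\operatorname{tr}(K^{\mathsf T}K)^r-\frac{z^r}r\operatorname{tr}K^r\Big),$$
and the paths contribute
$$\Pi_K(z)=z\mathbf 1^{\mathsf T}K\mathbf 1+\sum_{r\ge1}z^{2r}\,\mathbf 1^{\mathsf T}\Big(zK(K^{\mathsf T}K)^r-\tfrac12(K^{\mathsf T}K)^r-\tfrac12(KK^{\mathsf T})^r\Big)\mathbf 1.$$

Call a connected multigraph *branched* if some vertex has degree at least three. Let $\mathcal R_K(z)$ be the contribution of the branched diagrams with at most $N=\lfloor n^{2/3}\rfloor$ arcs. Put
$$\Lambda_K=\Phi_K+\Pi_K+\mathcal R_K,\qquad\mathcal I=[1-n^{-1/6},1+n^{-1/6}],\qquad L=\lfloor\log^3n\rfloor.$$

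**Lemma 8.** *Let $K$ be admissible.*

*(i) $\mathcal R_K(z)=O(n\lambda^3+\lambda+1/n)$ for $|z|\le5/4$.*

*(ii) For $0\le j\le\log n$ and $z\in\mathcal I$,*
$$\mathcal R_K(z)=\sum_Fc_F\,h(F,K)+O(n^{-2j-5}).$$
*The sum is over branched graphs with at most $L$ vertices. The $c_F$ do not depend on $K$, and $\sum|c_F|\le L^{O(j+1)}$.*

*Proof.* Let $F$ be branched, with $e$ arcs, $e-b$ vertices and $\ell$ leaves. Then $b\ge-1$, with $\ell\ge3$ if $b=-1$ and $\ell\ge1$ if $b=0$. Cut $F$ at all vertices of degree other than two, obtaining $g$ *threads*. There are $g-b$ such vertices. So $2g\ge3(g-b-\ell)+\ell$, that is, $g\le3b+2\ell$.

A product of $m$ factors $K$ or $K^{\mathsf T}$ has entries $O((3/4)^m/n)$ and row sums $O((3/4)^m\lambda)$. Summing over the images of the $g-b-\ell$ vertices of degree at least three gives
$$|h(F,K)|\le C^g(3/4)^en^{-b}\lambda^\ell.$$

Order and orient the threads, in $g!\,2^g$ ways. A diagram of nonzero weight is then determined by:

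- the arc labels and the thread lengths;
- the colour and direction of the first arc of each thread;
- a partition of the $2g$ thread ends into $g-b$ parts;
- in each part, one of $r!$ pairings of the incoming and outgoing red arcs.

Cauchy's estimate gives $r!\,|k_{pqr}|\le C^dd!$, where $d=p+q+2r$ is the size of the part. The sum of $\prod d!$ over the partitions is $\frac{(2g)!}{(g-b)!}\binom{2g-1}{g-b-1}$. Also $\frac{(2g)!}{g!\,(g-b)!}\le8^g(b+1)!$. Hence, for fixed $e,g,b$,
$$\sum|w(F)|\le C^g\binom{e-1}{g-1}(b+1)!.\tag{6}$$

We have $\sum_e\binom{e-1}{g-1}(15/16)^e=15^g$. So for fixed $b,\ell$ and $|z|\le5/4$, the terms have total modulus at most
$$C^{b+\ell}(b+1)!\,n^{-b}\lambda^\ell.$$
Since $b\le N$, summing these bounds gives (i).

Each bound is also at most $n(Cn^{-1/3})^{b+\ell}$. So the terms with $b+\ell>8j+24$ total $O(n^{-2j-5})$. For $z\in\mathcal I$, the terms with $e\ge L$ total $O(0.9^L)$, by comparison with $|z|=5/4$. In the remaining terms $z^e\le2$ and $g=O(j+1)$, so (6) gives (ii). ∎

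**Proposition 9.** *For admissible $K$, each of $\operatorname{hp}(J+nK)/n!$ and $\operatorname{hc}(J+nK)/(n-1)!$ equals*
$$\int_{\mathcal I}e^{\Lambda_K(z)}\,d\nu(z)+O(e^{-\sqrt n}).$$
*Here $\nu$ is a positive measure of mass $1-o(1)$ on $\mathcal I$. It depends only on $n$ and on the choice of paths or cycles.*

*Proof.* We use a Gamma integral, as in [5]. Let $\Gamma$ have the Gamma distribution of shape $n+1$ for paths and $n$ for cycles. Let $\nu$ be the law of $\zeta=n/\Gamma$.

By Lemma 7 and Cauchy's estimate, the coefficients of degree above $N$ contribute $O(e^{-\sqrt n})$ to our quantity. By (5), the others contribute $\mathbb E\sum_{k\le N}Z_k\zeta^k$.

On $|z|\le5/4$ we have $\Phi_K,\mathcal R_K=O(1)$ and $\Pi_K=O(n\lambda)$. So $e^{\Lambda_K}$ is analytic there and bounded by $e^{O(n^{3/5})}$. Its Taylor series agrees with $Z$ through degree $N$. Therefore $|Z_k|\le e^{O(n^{3/5})}$ for $k\le N$, and
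$$\sum_{k\le N}Z_kz^k=e^{\Lambda_K(z)}+O(e^{-\sqrt n})\qquad(z\in\mathcal I).$$

Finally, $\Pr(\zeta\notin\mathcal I)\le e^{-cn^{2/3}}$, and $\mathbb E\zeta^{2k}\le e^{O(n^{1/3})}$ for $k\le N$. By Cauchy–Schwarz, the event $\zeta\notin\mathcal I$ contributes $O(e^{-\sqrt n})$. ∎

When $K=S/n$ comes from a tournament, the main terms simplify:
$$\Phi_K(z)=\sum_{r\text{ odd}}\frac{z^{2r}}r\operatorname{tr}(K^{\mathsf T}K)^r,\qquad\Pi_K(z)=n-G_T(z/n).\tag{7}$$
By Lemmas 4 and 5,
$$\Phi_{K_0}(z)-\Phi_K(z)\ge c\delta\qquad(z\in\mathcal I).\tag{8}$$
Since $K_0$ is skew-symmetric with $\lambda\le1/n$,
$$\Lambda_{K_0}(z)=\Phi_{K_0}(z)+O(1/n)\ge-O(1/n)\qquad(z\in\mathcal I).\tag{9}$$

## 5. Maximizers have small scores

The use of Brégman's theorem followed by matrix scaling follows the outline of [5]. We need a quantitative conclusion.

**Lemma 10.** *If $T$ maximizes $\mathsf P$ or $\mathsf C$, then $\alpha=O(n^{-1/2})$.*

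*Proof.* Adding a zero row and column to $S$ turns $\operatorname{hp}(J+S)$ into $\operatorname{hc}(J+S)$. In the path case, pad both $S$ and $S_0$ in this way and rename their order $n$. Then (9) and the inequality $\Phi_K\le\Phi_{K_0}$ remain true. In both cases,
$$\operatorname{hc}(J+S)\ge\operatorname{hc}(J+S_0)\ge(1-o(1))(n-1)!.$$

Brégman's theorem [4] says that a 0/1 matrix with row sums $r_i$ has permanent at most $\prod(r_i!)^{1/r_i}$. Apply it to the support of $J+S$, where $r_i\le n(1+a_i)/2+1$ except in the padded row. Use $(r!)^{1/r}\le(r+C\log n)/e$, $\sum a_i=0$, and $\log(1+x)\le x-x^2/6$ on $(-1,2]$. This gives
$$\operatorname{hc}(J+S)\le n^{O(1)}(n-1)!\,e^{-\alpha^2/6}.$$
Hence $\alpha^2=O(\log n)$.

Now put
$$\rho_i=\max(1+a_i,\tfrac14)=1+a_i+d_i,\qquad\gamma_i=\max(1-a_i,\tfrac14)=1-a_i+d_i'.$$
Then $0\le d_i,d_i'\le\min(a_i^2,\frac14)$ and $\rho_i\gamma_i\le1-a_i^2/2$. Define $W$ and $K'$ by
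$$W_{ij}=1+S_{ij}+d_i+d_j',\qquad1+nK'_{ij}=W_{ij}/(\rho_i\gamma_j).$$
Since $0\le J+S\le W$ entrywise,
$$\operatorname{hc}(J+S)\le e^{-\alpha^2/2}\operatorname{hc}(J+nK').\tag{10}$$

We have $|K'_{ij}-K_{ij}|\le C(|a_i|+|a_j|)/n$. So $\|K'-K\|_F$ and $\operatorname{tr}K'$ are $O(\alpha/\sqrt n)$. The row and column sums of $W$ are $n\rho_i+\|d'\|_1$ and $n\gamma_j+\|d\|_1$, so $K'$ has $\lambda=O(\alpha/\sqrt n)$. Thus $K'$ is admissible, and $\Phi_{K'}=\Phi_K+O(\alpha/\sqrt n)$ on $\mathcal I$.

A singular value decomposition shows that the terms with $r\ge1$ in $\Pi_{K'}(z)$ are nonpositive on $\mathcal I$. To estimate its first term, write $1/\rho_i=1+p_i$ and $1/\gamma_i=1+q_i$. Then $p_i=-a_i+O(a_i^2)$ and $q_i=a_i+O(a_i^2)$. Also $\sum p_i\rho_i=-\|d\|_1$ and $\sum q_i\gamma_i=-\|d'\|_1$. Hence
$$n\,\mathbf 1^{\mathsf T}K'\mathbf 1=(\mathbf 1+p)^{\mathsf T}W(\mathbf 1+q)-n^2=p^{\mathsf T}Sq+O(\alpha^4).$$
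By skew-symmetry, $|p^{\mathsf T}Sq|=|p^{\mathsf T}S(p+q)|\le\|p\|_1\|p+q\|_1=O(\alpha^3\sqrt n)$.

Together with Lemma 8(i) and (9), these estimates give
$$\Lambda_{K'}\le\Lambda_{K_0}+O\big((\alpha+\alpha^3)/\sqrt n+1/n\big)\quad\text{on }\mathcal I.$$
By (10), Proposition 9 and maximality, $\alpha^2=O((\alpha+\alpha^3)/\sqrt n+1/n)$. As $\alpha^2=O(\log n)$, the lemma follows. ∎

So the matrix $K$ of a maximizer is admissible. Proposition 9 and (9) now give the following.

> **(★)** If $T$ is a maximizer, then $\Lambda_{K_0}(z)-\Lambda_K(z)<e^{-n^{1/3}}$ for some $z\in\mathcal I$.

## 6. Comparing the branched terms

In this section $L$ may be any integer with $2\le L\le\log^4n$, and all graphs have at most $L$ vertices. Since $S$ is skew-symmetric, arc directions affect only signs, and graphs with loops contribute zero.

Let $t(F,T)$ be the mean of $\prod_{uv\in E(F)}S_{f(u)f(v)}$ over all maps $f:V(F)\to[n]$. Let $t^*(F,T)$ be the mean over injective maps. If $F$ has $v$ vertices and $e$ arcs, then $h(F,K)=n^{v-e}t(F,T)$. We write $\partial t(F)=|t(F,T)-t(F,X_n)|$, and define $\partial t^*$ and $\partial h$ in the same way.

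A *cherry* is a pair of leaves with a common neighbour. A *tail* is a leaf together with its neighbour, when that neighbour has degree two. Averaging out a leaf, a cherry or a tail attached at a vertex with image $i$ gives the factor $\pm a_i$, $\pm a_i^2$ or $\pm(Ka)_i$ respectively.

Let $d$ be odd, and let $y,x_1,\dots,x_d$ be distinct vertices spanning no diamond. Then
$$\prod_iS_{x_iy}=\sum_iS_{x_iy}\prod_{j\ne i}S_{x_jx_i}.\tag{11}$$
Indeed, switching multiplies both sides by the same sign. So we may take $S_{xy}=\operatorname{sgn}(y-x)$ and $x_1<\dots<x_d$. Both sides are $-1$ for $y<x_1$, and both jump by $2(-1)^{d-i}$ as $y$ passes $x_i$. The case $d=3$ can be written
$$(S_{px}S_{qx}-S_{py}S_{qy})S_{xy}=S_{pq}(S_{qx}S_{qy}-S_{px}S_{py}).\tag{12}$$

**Lemma 11.** *For every tournament $T$ and every graph $F$,*
$$\partial t(F)\le L^{O(1)}\big(\delta+n^{-1/2}(\beta+\kappa+n^{-2})\big).$$
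*If all degrees of $F$ are even, then $\partial t(F)=O(L^4\delta)$.*

*Proof.* The density $t(F)$ is a convex combination of the injective densities of the quotients of $F$. The weights do not depend on $T$, and $F$ itself has weight at least $1-L^2/n$. Let $M$ be the maximum of $\partial t^*$ over all graphs with at most $L$ vertices. Then
$$\partial t(F)\le M,\qquad\partial t^*(F)\le\partial t(F)+2L^2M/n.\tag{13}$$

The image of a random injection contains a diamond with probability $O(L^4\delta)$. If all degrees are even, the product defining $t^*$ is invariant under switching. Its mean over the bijections onto a diamond-free set is then a constant. So $\partial t^*(F)=O(L^4\delta)$. Quotients also have even degrees, which proves the second claim.

We now reduce a general $t^*(F)$. Parallel edges cancel in pairs under injective maps, so we simplify the graph after each step. We may apply (11) to any odd set of edges at a vertex. This writes $t^*(F)$ as a signed sum of at most $L$ injective densities, with error $L^{O(1)}\delta$. Each new graph keeps one of the chosen edges at that vertex and moves the others to the far end of the kept edge. Degree parities do not change.

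Suppose $y$ has odd degree. Applying (11) to all its edges makes it a leaf, with neighbour $x$ say.

- *The degree of $x$ is odd.* If it is one, exchanging $x$ and $y$ shows that $t^*=0$. Otherwise apply (11) to all edges at $x$ except $xy$ and one other. Now $x$ has exactly three neighbours $y,p,q$. Average with the graph in which $x$ and $y$ are exchanged, and use (12). Up to an error $O(L^4\delta)$, the result is half the difference of the densities of two graphs with cherries.

- *The degree of $x$ is even.* There is another vertex $y'$ of odd degree. Use (11) to make it a leaf too. If its neighbour is $x$, we have a cherry. Otherwise apply (11) to all edges at $x$ except $xy$. This produces a tail and a separate leaf.

For a graph with a cherry, the relation $\sum_i|a_i^2-\chi/n^2|=\beta$ gives $\partial t\le M/n^2+\beta/n$. For a graph with a tail and a separate leaf, Cauchy–Schwarz gives
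$$|t|\le\alpha\sqrt\kappa/n\le n^{-1/2}(\kappa+\alpha^2/n)\le n^{-1/2}(\beta+\kappa+n^{-2}),$$
and its density in $X_n$ is $O(n^{-3})$. By (13),
$$M\le L^{O(1)}\big(\delta+n^{-1/2}(\beta+\kappa+n^{-2})+M/n\big).$$
The last term can be absorbed on the left. ∎

Trees and unicyclic graphs need a sharper estimate. Put
$$\Delta=\delta+\beta+\kappa+n^{-3}.$$

**Lemma 12.** *If $\alpha=O(n^{-1/2})$, then $\partial h(F)\le L^{O(1)}n^{-1/2}\Delta$ for every branched $F$.*

*Proof.* If $e>v$, this follows from Lemma 11. Let $M$ be the maximum of $\partial h$ over connected graphs with $e\le v\le L$.

For a path, $h=\pm\mathbf 1^{\mathsf T}K^e\mathbf 1$. This is constant for $e=0$, zero for odd $e$, $\pm(\chi/n+\beta)$ for $e=2$, and at most $\kappa$ in modulus for $e\ge4$. Cycles have even degrees. So paths and cycles satisfy $\partial h\le L^{O(1)}\Delta$. It therefore suffices to prove
$$\partial h(F)\le L^{O(1)}n^{-1/2}\Delta+M/n\tag{14}$$
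for branched $F$ with $e\le v$. Indeed, (14) then gives $M\le L^{O(1)}\Delta$, and hence the lemma.

Fix the image of one root in a connected graph with at least one edge. The resulting partial sum of $h$ has modulus at most $\alpha$ for a tree, since a tree has a leaf other than the root. For any other graph it is at most $1/n$. The estimates below apply to both $T$ and $X_n$.

*Case 1: $F$ has a cherry.* Delete it to get $F'$. Then $h(F)=\pm\chi n^{-2}h(F')+O(\beta n^{-1/2})$.

*Case 2: $F$ has two tails.* If $F$ is unicyclic, Cauchy–Schwarz gives $|h(F)|\le\kappa/n$. If $F$ is a tree, it has a third leaf, and $|h(F)|\le\alpha\kappa$.

These two cases cover all branched trees, as the ends of a longest path show. So let $F$ have a cycle, of length $r\ge2$.

*Case 3: exactly one cycle vertex has degree at least three.* Let $F'$ be the tree attached there, and let $f(i)$ be its rooted sum. Then $h(F)=\pm\sum_i(K^r)_{ii}f(i)$.

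Group the closed walks from $i$ by their vertex set $U$. If $U$ is diamond-free, switching makes it transitive with source $i$, so its contribution depends only on $|U|$. Thus $(K_0^r)_{ii}$ is a constant $\theta$ with $|\theta|\le1/n$, and $\sum_i|(K^r)_{ii}-\theta|=O(L^4\delta)$. Hence $h(F)=\pm\theta h(F')+O(L^4\alpha\delta)$.

*Case 4: none of the above.* At least two cycle vertices carry nontrivial trees. Such a tree is a single edge unless it contains a cherry or a tail. So some cycle vertex has degree three and carries a leaf. Summing over these two vertices gives
$$h(F)=\pm n^{-3}\sum_{p,q}Q_{pq}H_{pq},\qquad Q_{pq}=\sum_{x,y}S_{px}S_{qx}S_{xy},$$
where $H_{pq}$ is the sum for the rest of the graph, rooted at the two cycle neighbours. If $r=2$, then $H$ is diagonal. If $r\ge3$, the rest is a tree with two distinct roots and another leaf, so $|H_{pq}|\le\alpha/n$.

Fix $p\ne q$. Identity (12) remains true when $x$ or $y$ repeats a vertex, except for $x=y=p$ and $x=y=q$, where the two errors cancel. Summing it over $x,y$ gives
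$$2Q_{pq}=S_{pq}(s_q^2-s_p^2)+O(\#\{\text{diamonds containing }p,q\}).$$
Hence $n^{-3}\sum_{p\ne q}|Q_{pq}|=O(\beta+n\delta)$. Also $Q_{pp}=-s_p$. Therefore
$$h(F)=\pm n^{-2}h(F')+O\big(\alpha(\beta/n+\delta)\big),$$
where $F'$ is obtained by identifying the roots and attaching a leaf there.

In each case $F'$ is connected and has no more edges than vertices. So (14) holds. ∎

**Lemma 13.** *Let $n$ be even and let $T'$ be diamond-free of order $n/2$. For every $F$,*
$$t(F,\mu(T'))=b_0+n^{-2}\sum_{F'}b_{F'}\,t(F',T'),\qquad\sum|b_{F'}|\le L^{O(1)},$$
*with coefficients independent of $T'$. For branched $F$, the quantity $h(F)$ evaluated on $\mu(T')$ has an expression of the same form.*

*Proof.* We may assume that $F$ has no loop. Expand the product using (1), and let $A$ be the set of arcs taking the second summand. Summing over the signs $\sigma$ leaves a multiple of $t(F/A,T')$, where $F/A$ is the contraction.

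Suppose contraction removes $r$ vertices. The signs must be opposite along each arc of $A$, so the multiple has modulus at most $n^{-r}$. We may discard $A$ if $F/A$ has a loop. At most $L^{2r}$ sets $A$ remain for each $r$.

The multiple vanishes unless $A$ meets every vertex of odd degree, as one sees by changing the sign at such a vertex. So in a nonzero term with $r\le1$, the graph $F/A$ has at most one vertex of odd degree, hence none. By Lemma 11, that term does not depend on $T'$. This proves the first claim.

The second claim follows at once if $e\ge v$. For a branched tree we have $h=nt$. But $A$ must contain all the leaf edges, so $r\ge3$. ∎

## 7. Proof of Theorem 1

Let $T$ be a maximizer and take $L=\lfloor\log^3n\rfloor$. By Lemma 10, $\alpha=O(n^{-1/2})$. All estimates below are uniform in $z\in\mathcal I$.

**(a)** Suppose that $\delta>0$ or $\beta>0$. If $\delta>0$, then $\delta\ge(n-3)/n^4$ by Lemma 5. So in either case Lemma 3, (7) and (8) give
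$$(\Phi_{K_0}+\Pi_{K_0})-(\Phi_K+\Pi_K)\ge c\Delta.$$
By Lemma 8(ii) with $j=0$ and Lemma 12,
$$|\mathcal R_{K_0}-\mathcal R_K|\le L^{O(1)}n^{-1/2}\Delta+O(n^{-5})=o(\Delta).$$
Thus $\Lambda_{K_0}-\Lambda_K\ge cn^{-3}$ throughout $\mathcal I$, contradicting (★). So $T$ is balanced and diamond-free. For odd $n$, Lemma 2(iii) gives $T\cong R_n$.

**(b)** We show by induction on $j\le k$ that $T\cong\mu^j(T')$ for a balanced diamond-free $T'$. The case $j=0$ is (a). The case $j=k$ gives $T\cong X_n$, by Lemma 2(iii).

Let $j\ge1$. By induction and Lemma 2, $T\cong\mu^j(T')$ with $T'$ diamond-free of order $m=n/2^j=n^{1-o(1)}$. Suppose that $T'$ is not balanced. Put
$$\Delta'=\beta(T')+\kappa(T')+m^{-2},\qquad\omega=\prod_{i=0}^{j-1}(n/2^i)^{-2}\ge n^{-2j}.$$
Both $T$ and $X_n=\mu^j(X_m)$ are switchings of transitive tournaments, so $\Phi_K=\Phi_{K_0}$.

Let $x_0=z/n$ and $x_{i+1}=2x_i/(1-x_i^2)$. Then $x_i=\tan(2^i\arctan x_0)$. So $x_j=(1+o(1))/m$, and $x_ix_{i+1}\ge(n/2^i)^{-2}$ for $i<j$. Iterating (2) and applying (3) at order $m$ gives
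$$\Pi_{K_0}(z)-\Pi_K(z)=\Big(\prod_{i<j}x_ix_{i+1}\Big)\big(G_{T'}(x_j)-G_{X_m}(x_j)\big)\ge c\,\omega\Delta'.$$

For the branched terms, apply Lemma 8(ii), then Lemma 13 $j$ times, then Lemma 11 at order $m$ with $\delta=0$. This is allowed because $L\le\log^4m$. We obtain
$$|\mathcal R_{K_0}(z)-\mathcal R_K(z)|\le L^{O(j)}m^{-1/2}\,\omega\Delta'+O(n^{-2j-5}).$$
If $c_0$ is small enough, then $L^{O(j)}\le n^{1/4}$, and the right side is $o(\omega\Delta')$. Hence
$$\Lambda_{K_0}-\Lambda_K\ge cn^{-2j-2}>e^{-n^{1/3}}$$
throughout $\mathcal I$, contradicting (★). So $T'$ is balanced, which completes the induction. ∎
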